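\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\gap}{gap}

\title{An Embedding Representation for Upward Planarity with Any Number of Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The UP-tree represents the upward planar embeddings of a biconnected single-source digraph with a prescribed leftmost edge.
It yields a quadratic-time algorithm for extending partial upward embeddings of such digraphs.

We develop a representation, called the charge tree, that needs none of these restrictions.
We use it to extend partial upward embeddings of arbitrary acyclic digraphs with~$n$ vertices and~$k$ sources in~$2^{O(\sqrt k)}\cdot n$ time.
This is linear for every fixed~$k$, and it improves the best known bound even for plain upward planarity testing.
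Under the Exponential Time Hypothesis the exponent is optimal.
\end{abstract}

\section{Introduction}

A drawing of a digraph is \emph{upward planar} if it has no crossings and every edge rises monotonically from its tail to its head.
Deciding whether such a drawing exists is \textsf{NP}-complete~\cite{gt01}.
The problem becomes tractable if the planar embedding is fixed~\cite{bdlm94} or if there is only one source~\cite{hl96}, and in the latter case linear time suffices~\cite{bdmt98}.
Chaplick et al.~\cite{cdfgrs22} showed that it is fixed-parameter tractable in the number~$k$ of sources.
Their running time~$O(k\,1.45^k\, n^2\log^3 n)$ is, to our knowledge, the best known for this parameter.
For the parameter treewidth the problem is \textsf{W[1]}-hard~\cite{jkklms23}.

The \emph{partial embedding problem} asks whether a given embedding of a subgraph extends to the whole graph.
For undirected planar graphs it can be solved in linear time~\cite{adfjkpr15,frs24}.
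The first solution relies on the SPQR-tree, which turns the prescribed embedding into separate conditions on the triconnected components.

Less is known for digraphs.
Da Lozzo et al.~\cite{ddf20} and Chekan et al.~\cite{cgk26} study the extension of upward \emph{drawings}, where coordinates are prescribed; this is hard even if the embedding of the whole graph is given~\cite{ddf20}.
For \emph{embeddings}, Br\"uckner, Himmel and Rutter~\cite{bhr19} introduced the UP-tree.
It represents the upward planar embeddings of a biconnected single-source digraph in which a given edge is leftmost at the source.
By trying all choices of that edge they solve the partial upward embedding problem for these digraphs in quadratic time.
An analogous tree exists for level planarity, again for biconnected graphs with one source~\cite{br20}.
We are not aware of a faster algorithm for partial upward embeddings, or of one that allows cutvertices or several sources.

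\paragraph{Contribution and Outline.}
We construct the \emph{charge tree}, which represents all upward embeddings of an acyclic digraph that have the large angle of a given source in the outer face.
It has~$O(k)$ states per arc and can be computed in~$2^{O(\sqrt k)}n$ time (Theorem~\ref{thm:tree}).
For~$k=1$ it represents all upward embeddings.
Unlike in the UP-tree, the choices at adjacent nodes are not independent: they must agree on a state.

Our main result is that the partial upward embedding problem can be solved in~$2^{O(\sqrt k)}n$ time for every acyclic digraph (Theorem~\ref{thm:main}).
This holds for the problem of~\cite{bhr19}, where cyclic orders are prescribed, and also when left-to-right orders and relative positions are prescribed.
For one source the time drops from quadratic to linear, and biconnectivity is no longer needed.
For an empty subgraph we improve on~\cite{cdfgrs22} in both~$k$ and~$n$.
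Time~$2^{o(\sqrt k)}n^{O(1)}$ is impossible under the Exponential Time Hypothesis (Theorem~\ref{thm:lower}).

Dynamic programming over the turning of split components is due to Didimo et al.~\cite{dgl09} and Chaplick et al.~\cite{cdfgrs22}.
That components without sources behave simply goes back to Hutton and Lubiw~\cite{hl96}.
We add two observations.
First, it suffices to check the angle count of a face modulo a number that depends only on the sources near that face.
Second, at a rigid node these checks form a planar constraint problem with constant domain size and treewidth~$O(\sqrt k)$.

Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:charges} expresses upward planarity through charges.
We build the charge tree in Section~\ref{sec:tree}, apply it in Section~\ref{sec:partial} and give the lower bound in Section~\ref{sec:lower}.
Statements marked with~($\star$) are proved in the appendix.

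\section{Preliminaries}
\label{sec:prelim}

Let~$G$ be a simple acyclic digraph with~$n\ge2$ vertices and~$k$ sources.
We may assume that it has~$O(n)$ edges.
Until the end of Section~\ref{sec:partial} we also assume that it is connected.

\paragraph{Blocks and SPQR-Trees.}
A \emph{block} is a bridge or a maximal biconnected subgraph.
A rotation system is planar if and only if it is planar on each block and \emph{non-crossing} at each cutvertex, i.e., no two blocks alternate there.

The SPQR-tree of a biconnected graph~$B$ has linear size and can be computed in linear time~\cite{dt96,gm00}.
Each node has a \emph{skeleton}, which is a cycle (S-node), a bundle of parallel edges (P-node), a triconnected graph (R-node), or an edge of~$B$ with one parallel edge (Q-node).
The Q-nodes are the leaves.
Each skeleton edge~$e$ stands for a subgraph~$K(e)$ of~$B$ that meets the rest of~$B$ only in the ends of~$e$, its \emph{poles}.
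We say that~$e$ \emph{contains} the edges of~$K(e)$, and we call the other vertices of~$K(e)$ \emph{inner}.
The nodes whose skeletons contain a given vertex form a subtree.
The planar rotation systems of~$B$ correspond bijectively to the choices of a planar rotation system for each skeleton.

\paragraph{Upward Embeddings.}
The \emph{upward embedding} of an upward planar drawing of~$G$ consists of the left-to-right orders of the incoming edges and of the outgoing edges at every vertex.
Equivalently, it is a \emph{bimodal} rotation system (the incoming edges are consecutive at each vertex) together with one \emph{large} angle at each source and each sink.
An angle between two incoming or two outgoing edges is a \emph{switch angle}, and it is \emph{small} unless it is large.
Let~$L(f)$ and~$S(f)$ count the large and small angles of a face~$f$.

\begin{lemma}[{\cite{bdlm94}, see also~\cite[Theorem~1]{cdfgrs22}}]
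\label{lem:angles}
A planar bimodal rotation system of~$G$ with one large angle at each source and each sink belongs to an upward planar drawing with outer face~$h$ if and only if~$S(h)-L(h)=-2$ and~$S(f)-L(f)=2$ for all faces~$f\ne h$.
\end{lemma}

\paragraph{Treewidth.}
Consider a graph of size~$N$ and treewidth~$t$ with a variable of constant domain size at each vertex and a constraint on each edge.
A tree decomposition of width~$O(t)$ can be found in~$2^{O(t)}N$ time~\cite{bddflp16}, and dynamic programming then finds a solution within the same bound.
A second, top-down pass lists for every edge the pairs of values that occur in some solution.
To bound the treewidth we use a variant of an argument of Demaine et al.~\cite{dfht05}.

\begin{lemma}[$\star$]
\label{lem:balls}
A connected planar graph whose vertices are covered by balls of radii~$d_1,\dots,d_q\ge1$ has treewidth~$O\bigl((d_1^2+\dots+d_q^2)^{1/2}\bigr)$.
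\end{lemma}

\section{Charges and Upward Planar Embeddings}
\label{sec:charges}

We restate Lemma~\ref{lem:angles} in terms of edge weights that do not depend on the embedding.
We then distribute the resulting condition over blocks and skeletons.

\subsection{Faces and Charges}

As in~\cite{bdmt98}, we split vertices.
Replace every vertex~$v$ of~$G$, including sources and sinks, by a \emph{lower} vertex~$v^-$ with the incoming edges, an \emph{upper} vertex~$v^+$ with the outgoing edges, and the \emph{special} edge~$(v^-,v^+)$.
Call the result~$X$, and let~$\sigma(x)$ be the special edge at a vertex~$x$ of~$X$.
Cutting each rotation at the special edge gives a bijection between the rotation systems of~$X$ and the choices of left-to-right orders for~$G$.
It preserves faces, and the leaves of~$X$ mark the large angles.

Give weight~$w(e)=-1$ to the special edges and~$w(e)=1$ to all others.
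The \emph{charge} of a face is the total weight of the edges that have this face on their right.
Walk around a face, keeping it on the right.
The edges that count are those traversed forwards.
We \emph{book} each of them at its lower endpoint.
Thus a lower vertex receives~$1$ if we arrive on a non-special edge and~$-1$ if we leave on the special edge.
In terms of~$G$, the net result is~$1$ at a small angle between incoming edges,~$-1$ at the large angle of a source, and~$0$ everywhere else.
Around a face, switch angles between incoming edges alternate with those between outgoing edges.
Hence the charge of~$f$ equals~$(S(f)-L(f))/2$.

By Lemma~\ref{lem:angles} the outer face has charge~$-1$, so it contains the leaf~$s^-$ of some source~$s$.
We fix~$s$, write~$\rho=s^-$, and from now on add~$2$ to the charge of the face at~$\rho$.
A planar rotation system is \emph{balanced} if every face has charge~$1$.
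We have shown the following.

\begin{lemma}
\label{lem:balanced}
The upward embeddings of~$G$ with the large angle of~$s$ in the outer face correspond bijectively to the balanced rotation systems of~$X$.
\end{lemma}

For a connected subgraph~$Y$ of~$X$, let~$\free(Y)$ be the number of vertices of~$Y$ whose special edge is not in~$Y$.
If~$Y$ has~$j$ special edges, then~$w(Y)=|E(Y)|-2j$ and~$|V(Y)|=2j+\free(Y)$.
Therefore
\begin{equation}
\label{eq:euler}
w(Y)-\bigl(|E(Y)|-|V(Y)|+1\bigr)=\free(Y)-1 .
\end{equation}

\subsection{Blocks and Tokens}

Root the block tree of~$X$ at the bridge~$\sigma(\rho)$.
The \emph{root} of a block~$B$ is its vertex closest to~$\rho$.
We represent the rest of~$X$ by \emph{tokens} in the angles of~$B$.
Every vertex~$x$ of~$B$ with~$\sigma(x)\notin B$ has a \emph{special token} of weight~$-1$ in the angle that contains~$\sigma(x)$.
The root~$r$ has an \emph{outer token} of weight~$2$ in the angle that contains~$\rho$.
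If~$\sigma(r)$ belongs to the parent block, the two tokens at~$r$ lie in the same angle, and we \emph{fuse} them into one token of weight~$1$.
Tokens count towards the charge of their face.
An \emph{embedding} of~$B$ is a planar rotation system with an angle for each token.
It is \emph{balanced} if every face has charge~$1$.

\begin{lemma}
\label{lem:blocks}
A planar rotation system of~$X$ is balanced if and only if it induces a balanced embedding of every block.
\end{lemma}

\begin{proof}
Call the charge of a face minus~$1$ its \emph{excess}.
Let~$f$ be a face of a block~$B$.
Let~$Y$ consist of a vertex~$x$ of~$B$ and a component of~$X-x$ that lies in~$f$.
Inserting~$Y$ adds weight~$w(Y)$ and~$|E(Y)|-|V(Y)|+1$ faces.
By~\eqref{eq:euler} this changes the total excess by~$-1$ if~$\sigma(x)\in Y$, and by~$0$ otherwise.
The special tokens account for these changes, and the outer token accounts for~$\rho$.
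So the excess of~$f$ is the total excess of the faces of~$X$ inside~$f$.
This proves necessity.

If all blocks are balanced, then the total excess of~$X$ is~$0$, and so is the total excess on either side of any cycle.
The boundary of a face~$f$ of~$X$ consists of bridges and cycles, and the sides of these cycles that avoid~$f$ partition the other faces.
Hence~$f$ has excess~$0$.
\qed
\end{proof}

Bridges are always balanced, so let~$B$ be biconnected.
The vertices with a special token are exactly the sources and sinks of~$B$.
There are at most~$k$ sources of~$B$, because walking backwards from them leads to distinct sources of~$X$.
We book each token at its vertex.
A walk along a face that leaves a lower vertex on the special edge, or meets a special token there, has arrived on a non-special edge.
Only one of these two events can occur.
This gives the following.

\begin{lemma}
\label{lem:walk}
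When a walk along a face of~$B$ passes through a vertex, the amount booked there is at least~$-1$ if the vertex is a source of~$B$, and at least~$0$ otherwise.
\end{lemma}

\subsection{Decomposition Trees and States}

Root the SPQR-tree of~$B$ at the Q-node of an edge incident to~$r$.
Then~$r$ is a pole of the parent edge in every non-root skeleton that contains it.
A token is \emph{owned} by the edge that precedes its angle in clockwise order, and also by every skeleton edge that contains this edge.

Let~$e$ be a skeleton edge other than the parent edge, let~$u,v$ be its poles, and let~$k_e$ be the number of sources of~$B$ that are inner vertices of~$K=K(e)$.
An embedding of~$K$ is bounded by a left and a right path from~$u$ to~$v$.
Let~$a$ and~$b$ be the charges that the edges of~$K$ and the tokens they own give to the faces on the left and on the right.
Let~$T$ be the set of tokens at~$u$ and~$v$ that~$e$ owns.
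We call~$(T,a)$ the \emph{state} of~$e$.
A state is \emph{realizable} if it arises from an embedding in which all inner faces of~$K$ have charge~$1$.
In this case~\eqref{eq:euler} gives
\begin{equation}
\label{eq:state}
a+b=p-1+w(T),
\end{equation}
where~$p$ is the number of poles whose special edge is not in~$K$.
So the state determines~$b$.

\begin{lemma}
\label{lem:states}
Every realizable state has~$|a|,|b|\le k_e+6$.
If no pole has a token,~$u$ is the only source of~$K$, and~$v$ is upper or~$\sigma(v)\notin K$, then there is at most one realizable state.
\end{lemma}

\begin{proof}
On either side, the inner vertices contribute at least~$-k_e$ by Lemma~\ref{lem:walk}, the first edge at least~$-1$, and the tokens at the poles at least~$-2$.
So~$a,b\ge-k_e-3$, and~$a+b\le3$ by~\eqref{eq:state}.

For the second claim let~$[x]=1$ if~$x$ is lower and~$[x]=0$ otherwise.
By assumption,~$\sigma(u)\in K$ exactly if~$u$ is lower, and then it is the only edge of~$K$ at~$u$.
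Also~$\sigma(v)\in K$ exactly if~$v$ is upper.
The right path is walked from~$u$ to~$v$ and books~$-[u]$ and~$[v]$ at the poles.
The left path books nothing at the poles.
Lemma~\ref{lem:walk} gives~$a\ge0$ and~$b\ge[v]-[u]$, while~\eqref{eq:state} gives~$a+b=[v]-[u]$.
Hence~$a=0$.
\qed
\end{proof}

Let~$\mu$ be the child node that corresponds to~$e$, and let~$(T,a)$ be a candidate state for~$e$.
Let the parent edge of~$\mu$ own the remaining tokens at~$u$ and~$v$, and let it give charges~$1-a$ and~$1-b$ to its two faces.
The \emph{local problem} at~$\mu$ is to embed the skeleton and to choose a realizable state for each other edge such that every token at a skeleton vertex has exactly one owner and every face has charge~$1$.
By construction,~$(T,a)$ is realizable if and only if this problem has a solution.
The root has the same local problem without a parent edge, and its solutions yield the balanced embeddings of~$B$.

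\section{Charge Trees}
\label{sec:tree}

The \emph{charge tree} of~$G$ relative to~$s$ is the block tree of~$X$ together with the SPQR-trees of the biconnected blocks, where each arc is labeled with its realizable states.
To compute it we have to solve local problems.
At Q-nodes this is done by inspection.

\subsection{P-Nodes}
\label{sec:p}

Consider a P-node with poles~$u,v$ and read its edges clockwise around~$u$.
Let~$a$ and~$b$ denote the charges that an edge gives to the faces before and after it.
We \emph{name} the parent edge and the edges that contain~$\sigma(u)$ or~$\sigma(v)$.
By~\eqref{eq:state}, an unnamed edge without tokens has~$a+b=1$.
If the next edge has values~$a',b'$, then the face between them has charge~$1$ exactly if~$a=a'$.
So consecutive unnamed edges without tokens all have the same state, and their order is irrelevant.

The poles have at most three tokens.
We guess a cyclic sequence of~$O(1)$ \emph{slots} for the named edges and the owners of tokens.
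The guess fixes the state of each slot and the named edge that it holds, if any.
We require that every token is owned by exactly one slot and that~$b+a'=1$ for consecutive slots.
The number of guesses is polynomial in~$k$.
Between consecutive slots lies a possibly empty \emph{run}, whose state is~$(\emptyset,a')$.

A \emph{labeling} assigns every edge to a slot or run whose state is available for that edge, such that named edges go to their slots and every slot is used exactly once.
The solutions of the local problem arise exactly from the labelings, by ordering each run arbitrarily.
A sweep over the edges that remembers the set of used slots finds a labeling in linear time.

\subsection{S-Nodes and R-Nodes}
\label{sec:r}

The skeleton~$M$ of an S-node or R-node has at most two embeddings, so we fix one.
We turn the local problem into a planar constraint problem in three steps.

\paragraph{Reducing Charges Modulo Small Numbers.}
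For a face~$f$ that is not incident to the parent edge, let~$s_f$ be the number of sources of~$B$ that are vertices of~$f$, plus the sum of~$k_e$ over the edges of~$f$.
For the other two faces let~$s_f=2k+8$.
For any choice of realizable states, the charge of~$f$ is at least~$-s_f$.
This follows from Lemma~\ref{lem:walk} and, for the last two faces, from the bounds in the proof of Lemma~\ref{lem:states}.
Let~$c_f$ be minimal with~$2^{c_f}\ge s_f+2$.
If the charge of~$f$ is congruent to~$1$ modulo~$2^{c_f}$, then it is at least~$1$.
Moreover, if every token has exactly one owner, then the charges of the faces of~$M$ sum to their number; this is~\eqref{eq:euler} applied to the subgraph that the node represents.
So it suffices to require that each face~$f$ has charge~$1$ \emph{modulo}~$2^{c_f}$.

Call~$f$ \emph{big} if~$s_f\ge3$.
The incidence graph between sources and faces is planar and bipartite.
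Hence the faces with at least three sources as vertices have at most~$6k$ such incidences in total.
Also, each~$k_e$ is counted in two faces, and~$\sum_e k_e\le k$.
It follows that the values~$s_f$ of the big faces sum to~$O(k)$, and therefore
\begin{equation}
\label{eq:big}
\sum_{f\text{ big}}c_f^2=O(k).
\end{equation}

\paragraph{Contracting Edges.}
Let~$Z$ consist of the sources of~$B$ in~$M$, the ends of the parent edge and the ends of all edges with~$k_e>0$.
Then~$|Z|=O(k)$, and every vertex outside~$Z$ that has a token is a sink of~$B$.
For each vertex~$v\notin Z$ choose an incident edge~$e(v)$.
It shall contain~$\sigma(v)$ if~$v$ is upper, and not contain~$\sigma(v)$ if~$v$ is lower.
Then neither~$v$ nor an inner vertex is a source of~$K(e(v))$.
So the other pole~$u$ is its only source, and there is a directed path from~$u$ to~$v$.
In particular the edges~$e(v)$ form a forest, and~$u\in Z$ if~$u$ has a token.

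If neither~$u$ nor~$v$ has a token, then~$e(v)$ has at most one realizable state by Lemma~\ref{lem:states}.
If it has none, we reject.
Otherwise we record its charges as constants of its two faces and contract it.
This preserves the faces.
Afterwards every vertex without a token has been merged with a vertex of~$Z$ or with a neighbor of~$Z$.
Every sink outside~$Z$ is adjacent to such a vertex or to~$Z$.
So all vertices are within distance~$2$ of~$Z$.

\paragraph{Building the Constraint Problem.}
We use three kinds of variables, each with constant domain size.
\begin{enumerate}
\item \emph{Edges.}
Replace each edge~$e$ by a path of~$2k_e+12$ variables, called \emph{segments}.
Each segment stores~$T$ and one bit.
Consecutive segments agree on~$T$, and the bits are non-increasing.
If there are~$j$ ones, the state is~$(T,j-k_e-6)$.
Its realizability is checked where the bits change, or at an end of the path if they do not.
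Each segment gives its bit to the left face and the complement of its bit to the right face.
The first segment also gives~$w(T)+2\in\{0,\dots,4\}$ to the right face.
By~\eqref{eq:state} these amounts sum to~$a$ and~$b$, up to known constants.
The parent edge has a single state, and we treat it like an edge with~$k_e=0$ and shifted constants.

\item \emph{Faces.}
Inside each face~$f$ place~$c_f$ concentric cycles, crossed by one spoke for each segment on the boundary of~$f$.
The~$i$th cycle from the outside carries the~$i$th least significant bit of a running sum.
Each spoke is a ripple-carry adder for the amount given by its segment, and its last carry is discarded.
A variable at a crossing stores the incoming and outgoing bit and the incoming and outgoing carry.
One spoke also adds the binary representation of the constants of~$f$ minus~$1$, taken modulo~$2^{c_f}$.
All carries are bounded by a constant.
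The cycles can be closed consistently if and only if the charge of~$f$ is~$1$ modulo~$2^{c_f}$.

\item \emph{Vertices.}
Around each vertex place a cycle with one variable per incident edge, joined to the nearest segment of that edge.
Starting from a fixed edge, these variables record the tokens of the vertex seen so far and their order.
They check that each token has exactly one owner.
\end{enumerate}
The constraint graph is planar and has size~$O((|M|+k)\log(k+1))$.
It remains planar if we add a \emph{hub} inside each vertex cycle and each innermost face cycle, adjacent to that whole cycle.

Place balls of a suitable constant radius at the hubs of~$Z$ and at the~$O(k)$ segments of edges with~$k_e>0$.
They cover all vertex cycles with their hubs, all segments, and the interior of every face that is not big.
The interior of a big face~$f$ is covered by the ball of radius~$c_f$ at its hub.
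By~\eqref{eq:big} and Lemma~\ref{lem:balls} the treewidth is~$O(\sqrt k)$.
Together with Section~\ref{sec:p} we obtain the following.

\begin{lemma}
\label{lem:local}
The local problem for a skeleton~$M$ can be solved in~$2^{O(\sqrt k)}|M|$ time.
\end{lemma}

\subsection{Computing the Charge Tree}

Process each SPQR-tree bottom-up.
By Lemma~\ref{lem:states} there are~$O(k)$ candidate states per arc, and we test each of them with Lemma~\ref{lem:local}.

A \emph{configuration} of the charge tree consists of a realizable state for each arc, an embedding of each skeleton that solves its local problem with these states, and a rotation at each cutvertex.
This rotation must be non-crossing and must induce the chosen rotations and token positions in all incident blocks.
Such a rotation always exists: at a cutvertex, nest the blocks whose two tokens lie in different angles between the parent block and the block of the special edge, and insert the remaining blocks next to the parent block.
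A rotation system of~$X$ determines all parts of a configuration.
Conversely, the states at the Q-nodes determine the owners of all tokens.
Lemmas~\ref{lem:balanced} and~\ref{lem:blocks} now give the following.

\begin{theorem}
\label{thm:tree}
Let~$G$ be a connected acyclic digraph with~$n$ vertices and~$k$ sources, and let~$s$ be a source.
The configurations of the charge tree relative to~$s$ correspond bijectively to the upward embeddings of~$G$ with the large angle of~$s$ in the outer face.
The tree has~$O(n)$ nodes and~$O(k)$ states per arc, and it can be computed in~$2^{O(\sqrt k)}n$ time.
\end{theorem}

\section{Partial Upward Embedding}
\label{sec:partial}

An instance consists of~$G$ and an upward planar drawing of a subgraph, given by its left-to-right orders and face boundaries.
An upward planar drawing of~$G$ is a \emph{weak extension} if it has the same cyclic order of the subgraph's edges at every vertex.
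This is the notion of~\cite{bhr19}.
It is a \emph{strong extension} if it has the same left-to-right orders of these edges, and every cycle of the subgraph encloses the same vertices of the subgraph.

We try all~$k$ choices of~$s$ and translate the instance into a subgraph~$H$ of~$X$ with an embedding on the sphere.
In the strong case,~$H$ arises from the given subgraph by splitting its vertices.
If~$\rho\in H$, we discard~$s$ unless~$\rho$ lies in the outer face of~$H$.
Otherwise we add~$\rho$ to that face as an isolated vertex.
In the weak case, first subdivide every edge of the subgraph once.
Let~$H$ consist of~$\rho$, the resulting edges, and the special edges of the original vertices that have both incoming and outgoing edges in the subgraph.
In both cases the extensions correspond to the balanced rotation systems of~$X$ that extend the embedding of~$H$.
Note that
\begin{equation}
\label{eq:kinds}
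\text{$H$ is a forest, or $\sigma(x)\in H$ for every vertex $x$ incident to an edge of $H$.}
\end{equation}

The algorithm of Angelini et al.~\cite{adfjkpr15} finds a planar embedding~$\mathcal E_0$ of~$X$ that extends~$H$, or reports that there is none, in linear time.
Another planar embedding extends~$H$ if and only if it agrees with~$\mathcal E_0$ on the rotations of the edges of~$H$, and on the side on which each vertex of~$H$ lies relative to each cycle of~$H$.
As in~\cite{adfjkpr15}, we distribute this condition over blocks and cutvertices.

A vertex~$x$ of a block~$B$ is \emph{marked} if its component in~$X-E(B)$ contains a vertex of~$H$.
An embedding of~$B$ is \emph{compatible} if it agrees with~$\mathcal E_0$ on the rotations of the edges of~$H\cap B$, and on the sides of the marked vertices relative to the cycles of~$H\cap B$.

The edges of~$H$ at a vertex~$x$ are called \emph{fixed}.
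They cut the rotation at~$x$ into intervals, the \emph{gaps at~$x$}.
Likewise, the fixed edges of a single block define the \emph{gaps of that block} at~$x$.
With at most one fixed edge there is one gap.
A block is \emph{pinned} at~$x$ if it has a fixed edge there, and it \emph{floats} otherwise.
Let~$B$ float at a cutvertex~$x$.
If the component of~$X-x$ containing~$B-x$ has a vertex of~$H$, then the \emph{allowed} gaps for~$B$ are the gaps at~$x$ in the face of~$H$ in which~$B$ leaves~$x$ in~$\mathcal E_0$.
Otherwise all gaps are allowed.
(These are the color constraints of~\cite{frs24}.)
The rotation at~$x$ is \emph{compatible} if the fixed edges have the same order as in~$\mathcal E_0$ and the floating blocks use allowed gaps.

Consider a cycle~$C$ of~$H$ in a block~$B$ and a vertex~$z$ of~$H$ not on~$C$.
Let~$x$ be the vertex of~$B$ closest to~$z$.
If~$x\notin C$, then~$z$ lies on the same side as the marked vertex~$x$.
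If~$x\in C$, then~$z$ lies on the same side as the block at~$x$ that leads to~$z$.
That side is determined by a fixed edge of this block or by its allowed gaps.
Hence a planar embedding extends~$H$ if and only if it is compatible at all blocks and all cutvertices.

\subsection{Blocks}

A skeleton edge~$e$ is \emph{fixed at} a pole~$u$ if it contains an edge of~$H$ at~$u$.
It is \emph{solid} if~$K(e)$ contains a path of~$H$ between the poles, and \emph{marked} if~$K(e)$ has a marked inner vertex.
A skeleton embedding is \emph{compatible} if it agrees with~$\mathcal E_0$ on the rotation of the edges fixed at each vertex, and on the sides of the marked vertices and edges relative to each cycle of solid edges that avoids them.
The next lemma is essentially the characterization of Angelini et al.~\cite{adfjkpr15}.

\begin{lemma}[$\star$]
\label{lem:compatible}
An embedding of~$B$ is compatible if and only if all its skeleton embeddings are.
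In total linear time we can find the fixed, solid and marked edges, and the compatible embeddings of all S-nodes and R-nodes.
\end{lemma}

We now add these conditions to the local problems.
We also need control over the tokens.

\begin{lemma}
\label{lem:query}
Let~$B$ be a block with a set of \emph{permitted} gaps of~$B$ for each token.
In~$2^{O(\sqrt k)}|B|$ time we can find a compatible balanced embedding with all tokens in permitted gaps, if one exists, and list all gaps that a given token occupies in such embeddings.
If the root has two tokens, we may also require that they lie in the same angle, or that they lie in a given gap in a given order.
Two tokens in the same angle count as having either order.
\end{lemma}

\begin{proof}
Bridges are trivial.
To put two tokens into the same angle we fuse them.
We express the other requirements as rules for individual nodes.

Consider a token at a vertex~$u$ at which~$B$ has at least two fixed edges.
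If a fixed edge~$h$ owns it, then its gap is the one after~$h$, which we check at the Q-node of~$h$.
Otherwise, take the subtree spanned by the Q-nodes of the fixed edges at~$u$, and its node closest to the Q-node of the owner.
In this skeleton at least two edges are fixed at~$u$, and the owner is not fixed at~$u$.
In any skeleton with these two properties, each edge~$e$ fixed at~$u$ contains a proper interval of the fixed edges at~$u$.
Let~$\gap(e)$ be the gap after this interval; it can be read off from~$\mathcal E_0$.
The token lies in~$\gap(e)$ for the nearest edge~$e$ fixed at~$u$ that precedes the owner.
The \emph{gap rule} demands that this gap is permitted.

To put a token~$t$ before a token~$t'$ in the gap after a fixed edge~$h$, we permit only this gap and add an \emph{order rule}.
The edge~$h$ must not own~$t'$ unless it owns~$t$.
Moreover, whenever three distinct skeleton edges contain~$h$, own~$t$ and own~$t'$, they must appear in this clockwise order.
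This suffices because the order of three edges at a vertex is decided at the median of their Q-nodes.
(If~$B$ has no fixed edge at its root, no order is defined or needed.)

From now on, a state is realizable only if compatibility and the rules can also be satisfied in the subtree below it.
This only removes states, so Lemma~\ref{lem:states} remains valid.
At S-nodes and R-nodes we try the compatible embeddings.
The gap rule forbids certain edges to own certain tokens.
The order rule is checked by the vertex cycle of Section~\ref{sec:r}, started at the edge that contains~$h$.

At a P-node with poles~$u,v$, let~$U$ and~$V$ be the sets of edges fixed at~$u$ and at~$v$, and let~$W\subseteq U\cap V$ be the set of solid edges.
An order is compatible if and only if it agrees with~$\mathcal E_0$ on the cyclic orders of~$U$, of~$V$, and of~$W\cup\{e\}$ for each marked edge~$e$.
Choose~$z_U\in U$ and~$z_V\in V$ where these sets are nonempty.
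Choose them equal if possible, and in~$W$ if possible.
Name~$z_U$,~$z_V$ and the edge that contains~$h$, and guess for each slot whether its edge is in~$U$ and whether it is in~$V$.
The order rule is then a condition on the guess.

In a compatible order the labels are \emph{monotone}.
That is, if we list~$U$ in the order of~$\mathcal E_0$ starting at~$z_U$, and number the slots and runs starting at the slot of~$z_U$, then the labels do not decrease.
The same holds for~$V$ with~$z_V$ and, if~$W\ne\emptyset$, for each set~$W\cup\{e\}$ with~$z_U$.
Conversely, a monotone labeling yields a compatible order.
If~$z_U=z_V$, order each run as in~$\mathcal E_0$, read from this edge.
Otherwise~$U\cap V=\emptyset$, and we order the members of~$U$ and of~$V$ in each run separately.

Monotonicity compares an edge only with its neighbors in~$U$ or~$V$, or with the two members of~$W$ that enclose it.
The gap rule concerns the two consecutive members of~$U$ or~$V$ whose labels enclose the slot of the token.
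So a sweep in the order of~$\mathcal E_0$ checks everything while remembering~$O(1)$ labels, namely those of the first and the latest members of~$U$ and~$V$, and of the two enclosing members of~$W$.
The later of these two is guessed in advance.

Finally, to list gaps, go top-down through the SPQR-tree.
For each state that occurs in a solution, the second pass of the local dynamic program shows which states of the children occur with it, and which gaps are read off at this node.
\qed
\end{proof}

\subsection{Cutvertices}

We process the block tree bottom-up.
Let~$r$ be a cutvertex, let~$B_\rho$ be its parent block, and let~$B_\sigma$ be the block that contains~$\sigma(r)$.
Assume that the permitted gaps are known for all tokens of the child blocks that are not at~$r$.
A \emph{solution} of a child block is a compatible balanced embedding that respects them.
We want to know whether solutions of the child blocks can be merged with~$B_\rho$ into a compatible non-crossing rotation at~$r$.
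The answer will depend only on the gap of the special token of~$B_\rho$ at~$r$, if there is such a token.
This defines the permitted gaps for that token.

If~$r$ has no fixed edge, we declare~$\sigma(r)$ fixed, which restricts nothing.
Choose fixed edges~$e_\sigma\in B_\sigma$ and~$e_\rho\in B_\rho$, equal if the two blocks are equal.
If one of these blocks floats, we take any of its edges at~$r$, choose a \emph{position} for it in an allowed gap, and declare it fixed there.
We first consider given positions.

A block is \emph{separating} if it has two tokens at~$r$ in different angles.
A gap at~$r$ or a pinned block is \emph{hidden} if it lies in a gap of another pinned block that contains neither~$e_\sigma$ nor~$e_\rho$.

\begin{lemma}[$\star$]
\label{lem:merge}
Compatible embeddings of the blocks at~$r$ can be merged into a compatible non-crossing rotation that induces the given token positions and the chosen positions of~$e_\sigma,e_\rho$ if and only if the following hold.
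\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item In each pinned block, the special and the outer token at~$r$, where present, lie in the gaps that contain~$e_\sigma$ and~$e_\rho$, respectively.
If the block is separating and these gaps coincide, the tokens have the same order as~$e_\sigma$ and~$e_\rho$.
\item No separating pinned block is hidden, and every separating floating block has an allowed gap that is not hidden.
\end{enumerate}
The merge takes~$O(\deg r)$ time, plus~$O(\deg r)$ time per separating block.
\end{lemma}

A separating child block must have a source other than~$r$.
Otherwise the face with the outer token would have charge at least~$2$ by Lemma~\ref{lem:walk}.
Call a child block with such a source \emph{heavy}.
Walking backwards from these sources shows that at most~$k$ child blocks are heavy.

By Lemma~\ref{lem:merge}, the blocks are independent once the positions are chosen.
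It remains to find the positions.

\paragraph{The Two Blocks Coincide.}
If~$B_\sigma=B_\rho$, then every child block has a fused token.
One query to Lemma~\ref{lem:query} lists the gaps that this token can occupy.
For a pinned child block, these gaps are intervals of positions for~$e_\rho$.
A floating child block only needs some solution.
A sweep with a counter finds the positions that suit all blocks.

\paragraph{The Blocks Differ and One Is Pinned.}
Let~$e$ be~$e_\rho$ if~$B_\rho$ is pinned and~$e_\sigma$ otherwise.
Let~$p$ be the position of the other edge, which has only one possible value if both blocks are pinned.
Cut the rotation at~$e$.
The gaps of pinned blocks that do not contain~$e$ form a laminar family of intervals.
For a gap at~$r$ or a pinned block~$y$, let~$J(y)$ be the smallest such interval that contains~$y$.
Then~$y$ is not hidden if and only if~$p\in J(y)$.
All these intervals are found by one sweep with a stack.

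Let~$B\ne B_\sigma$ be a pinned child block, and let~$g_0$ be its gap that contains~$e$.
The token corresponding to~$e$ must lie in~$g_0$.
The position~$p$ suits~$B$ in exactly the following cases.
\begin{enumerate}
\item It lies in a gap~$g\ne g_0$ of~$B$, and some solution has the other token in~$g$.
\item It lies in~$g_0$, and some solution has both tokens in one angle of~$g_0$.
\item It lies in~$g_0\cap J(B)$, and some solution has both tokens in~$g_0$ in the order required by~(M1).
This order depends only on whether~$p$ comes before or after the fixed edges of~$B$.
\end{enumerate}
So four queries give the positions that suit~$B$, as a union of intervals whose number is linear in the degree of~$r$ in~$B$.

For~$B_\sigma$, one query lists the gaps that its outer token can occupy, and one of them must contain~$e_\rho$.
Any other floating child block accepts all positions if it has a non-separating solution.
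If it has only separating solutions, it accepts the union of~$J(g)$ over its allowed gaps~$g$.
Two sets of allowed gaps are equal or disjoint, apart from the set of all gaps.
So each such union needs to be formed only once, and the total number of intervals is~$O(\deg r)$.

Again a sweep finds the allowed positions that suit all child blocks.
If~$B_\rho$ is pinned, we permit those of its gaps that contain such a position.
If it floats, we permit its only gap if such a position exists.

\paragraph{The Blocks Differ and Both Float.}
By~\eqref{eq:kinds} this happens only if~$H$ is a forest.
The following lemma reduces this case to the previous one.

\begin{lemma}[$\star$]
\label{lem:candidates}
Let~$H$ be a forest and let~$B_\sigma\ne B_\rho$ both float at~$r$.
With~$O(k)$ queries per child block and~$O(k^2\deg r)$ further time we can find~$O(k^2)$ gaps such that, if there is a merge, then there is one with~$e_\sigma$ in one of these gaps.
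\end{lemma}

\subsection{Running Time}

Each block is a child of at most one cutvertex and is queried a number of times that is polynomial in~$k$.
The remaining work at~$r$ is~$\deg r$ times a polynomial in~$k$.
If the bottom-up pass succeeds, a top-down pass selects solutions and merges them with Lemma~\ref{lem:merge}.
By Lemmas~\ref{lem:balanced} and~\ref{lem:blocks} the result is an upward embedding, and it is an extension because it is compatible everywhere.

Finally, let~$G$ be disconnected.
For weak extensions the components are independent.
For strong extensions, first test whether the subgraph's embedding extends to a planar drawing of~$G$~\cite{adfjkpr15}.
If so, no prescribed cycle separates two prescribed vertices that lie together in another component of~$G$.
We then solve each component separately and combine the drawings from the outside in.
A component that is enclosed by prescribed cycles is shrunk and placed in a face of the component with the innermost such cycle, within the prescribed face of the subgraph.
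This proves our main result.

\begin{theorem}
\label{thm:main}
For every acyclic digraph with~$n$ vertices and~$k$ sources, both the weak and the strong partial upward embedding problem can be solved in~$2^{O(\sqrt k)}n$ time, and an extension can be found within the same time.
In particular, both problems take linear time for all single-source digraphs, and upward planarity can be tested in~$2^{O(\sqrt k)}n$ time.
\end{theorem}

\section{A Matching Lower Bound}
\label{sec:lower}

The Exponential Time Hypothesis (ETH) implies that 3-SAT with~$m$ clauses cannot be solved in~$2^{o(m)}$ time~\cite{ipz01}.
We follow the reduction of Garg and Tamassia~\cite{gt01} in the form given by Jansen et al.~\cite{jkklms23}, which passes through circulating orientations.
The additional point is to keep the size of the digraph in~$O(m^2)$.

\begin{theorem}[$\star$]
\label{thm:lower}
Unless the ETH fails, upward planarity cannot be tested in~$2^{o(\sqrt n)}$ time, even for biconnected digraphs of maximum degree~$3$.
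In particular, it cannot be tested in~$2^{o(\sqrt k)}n^{O(1)}$ time.
\end{theorem}

\section{Conclusion}

The charge tree represents upward embeddings without assumptions on connectivity, on the number of sources, or on a leftmost edge.
It solves the partial upward embedding problem in time that is linear in the size of the digraph and, under the ETH, has the best possible exponent in the number of sources.
Our results concern embeddings only.
It would be interesting to see whether charge trees also help to extend upward drawings with prescribed coordinates.

\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:balls}]
Let~$\Gamma_t$ be the~$t\times t$ grid with a diagonal of the same direction in every cell, and with one corner joined to all boundary vertices.
There is a constant~$c$ such that every connected planar graph of treewidth at least~$ct$ can be contracted to~$\Gamma_t$~\cite{fgt11}; see also~\cite[Chapter~7]{cygan15}.
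Contractions do not increase distances, so~$\Gamma_t$ is then covered by balls of the same radii.

Let~$R^2=\sum_i d_i^2$ and suppose~$t>4R+2$.
At least~$(t-4R-2)^2$ vertices have distance more than~$2R$ from the boundary.
A ball that contains one of them avoids the boundary, so it has at most~$(2d_i+1)^2\le9d_i^2$ vertices.
Thus~$(t-4R-2)^2\le9R^2$, i.e.,~$t\le7R+2$.
\qed
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:partial}}

\begin{proof}[of Lemma~\ref{lem:compatible}]
Three skeleton edges fixed at a vertex contain three edges of~$H$ at that vertex.
A solid cycle expands to a cycle of~$H$, and a marked edge has a marked inner vertex.
So a compatible embedding of~$B$ has compatible skeleton embeddings.

Conversely, three edges of~$H$ at a vertex lie in distinct skeleton edges at the median of their Q-nodes, so their order is correct.
Let~$C$ be a cycle of~$H\cap B$ and let~$z\notin C$ be marked.
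Start at the Q-node of an edge of~$C$, where~$C$ projects to a solid cycle.
While~$z$ is an inner vertex of an edge of this cycle, move to the node behind that edge.
There~$C$ again projects to a solid cycle.
We end at a node where~$z$ is a skeleton vertex off the cycle or an inner vertex of an edge off the cycle.
This skeleton decides the side of~$z$, and it does so correctly.

Fixed and marked edges are found by counting in subtrees.
Solid edges are found by a bottom-up pass and a top-down pass that compute the components and bridges of the solid subgraph of each skeleton.
The skeleton embedding induced by~$\mathcal E_0$ is compatible.
Its mirror image at an R-node is compatible if and only if no vertex has three fixed edges and no solid cycle avoids a marked vertex or edge.
Under the first condition the solid edges form disjoint paths and cycles, so the second is checked in linear time.
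\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:merge}]
Condition~(M1) is necessary by the definition of the tokens.
Suppose that a block~$B$ has an edge in a gap of another block that contains neither~$e_\sigma$ nor~$e_\rho$.
As the blocks do not cross, all edges of~$B$ at~$r$ lie in that gap.
Then~$e_\sigma$ and~$e_\rho$ lie in the same angle of~$B$.
This gives~(M2).

For sufficiency we place the edges one at a time, starting with the fixed edges.
Gaps now refer to the placed edges.
We maintain that the blocks do not cross, that no separating block is hidden, and that the placed edges of each block appear in the same cyclic order with~$e_\sigma,e_\rho$ as with its tokens.

First place one edge of each floating block in an allowed gap.
For a separating block use a gap that is not hidden.
This gap lies on one of the two arcs between~$e_\sigma$ and~$e_\rho$, and we choose an edge from the corresponding side of the block's tokens.
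A single edge hides nothing.
Since the blocks will not cross, no cycle of~$H$ can later separate the edges of a floating block, so they all end up in allowed gaps.

If an unplaced edge is consecutive with a placed edge of its block, with no token between them, put it directly next to that edge.
This preserves the invariants.
When no such step is possible and edges remain, some separating block~$B$ has all its placed edges on one arc between~$e_\sigma$ and~$e_\rho$.
We must place an edge~$f$ of~$B$ on the other arc~$I$.

Say that a block~$B'\ne B$ \emph{precedes}~$B$ if its gap containing~$B$ does not contain~$e_\sigma$.
In particular,~$B_\sigma$ precedes~$B$.
Because~$B$ is not hidden, this gap contains~$e_\rho$.
Walk along~$I$ from~$e_\sigma$ to~$e_\rho$, and let~$g$ be the last edge of a preceding block, possibly~$g=e_\sigma$.
Place~$f$ directly after~$g$.

We check that~$f$ lies in the same gap as~$B$ for every other block~$B'$.
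If~$B'$ precedes~$B$, then~$f$ lies in the gap of~$B'$ that contains~$e_\rho$, as does~$B$.
Otherwise~$B$ and~$e_\sigma$ lie in the same gap of~$B'$.
The block of~$g$ is~$B_\sigma$, or it has~$B$ and~$e_\sigma$ in different gaps.
In both cases it must lie in that same gap of~$B'$, and hence so does~$f$.
So no crossing arises.
The edge~$f$ splits a gap of~$B$ into one that contains~$e_\sigma$ and one that contains~$e_\rho$, so nothing becomes hidden.
This step takes~$O(\deg r)$ time and occurs at most once per separating block.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:candidates}]
All gaps are allowed because~$H$ is a forest, and the gaps next to~$e_\sigma$ are never hidden.
So the floating blocks impose no condition on the positions.
In this proof, \emph{pinned} refers to the blocks other than~$B_\sigma$ and~$B_\rho$ that have a fixed edge.
Consider a merge.

Suppose first that no pinned block is separating.
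Then there is a position such that every pinned block has a non-separating solution with both tokens in its gap containing this position.
We find these positions as in the case~$B_\sigma=B_\rho$.
Placing both~$e_\sigma$ and~$e_\rho$ at any one of them satisfies~(M1) and~(M2).
So one candidate suffices.

Otherwise, let~$B$ be the separating pinned block whose angle containing~$e_\sigma$ is inclusion-minimal.
All other separating pinned blocks lie in the angle of~$B$ that contains~$e_\rho$.
Let~$g$ be the gap of~$B$ that contains~$e_\rho$.
Every other pinned block~$B'$ has~$B$ and~$e_\sigma$ in the same angle.
If~$B'$ is separating, this follows from the choice of~$B$.
If it is not, then~$B$ must lie in the angle of~$B'$ that contains~$e_\sigma$ and~$e_\rho$, because~$B$ is separating.

Consequently, moving~$e_\sigma$ next to any fixed edge of~$B$ preserves~(M1) for every~$B'$ and does not change what~$B'$ hides.
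Now replace the solution of~$B$ by any solution with the outer token in~$g$.
Move~$e_\sigma$ to an end of the gap of~$B$ that holds the new special token.
If this gap is~$g$, choose the end that gives the order required by~(M1).
The other separating pinned blocks lie in~$g$, so~$B$ does not hide them.
Thus~(M1) and~(M2) still hold.
If~$B$ is the only separating pinned block, the same argument applies to~$e_\rho$, and any solution of~$B$ can be used.
If it is not, then~$g$ contains another heavy block.

We therefore proceed as follows for every heavy pinned block~$B$.
We compute one unrestricted solution and, for each gap~$g$ of~$B$ that contains another heavy block, one solution with the outer token in~$g$.
For each solution found, take the gap of~$B$ that holds the special token.
The first and the last gap at~$r$ inside it are candidates.
\qed
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}

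\begin{proof}[of Theorem~\ref{thm:lower}]
Take a 3-SAT formula with~$m$ clauses.
Replace each clause~$\ell_1\vee\ell_2\vee\ell_3$ by the not-all-equal clauses~$(\ell_1,\ell_2,y)$ and~$(\bar y,\ell_3,z)$, where~$y$ is new and~$z$ is shared by all clauses.
Replace each negated variable~$\bar x$ by a new variable~$x'$ and add the clause~$(x,x,x')$.
This gives an equivalent not-all-equal formula of size~$O(m)$ without negations.

\smallskip\noindent\emph{Circulating orientations.}
An orientation of an edge-weighted graph is \emph{circulating} if incoming and outgoing weight agree at each vertex.
Create a vertex for each variable, a vertex for each clause, and one extra vertex~$o$.
Add an edge of weight~$2$ for each occurrence of a variable in a clause, and join each clause to~$o$ by an edge of weight~$2$.
Join each variable with~$d$ occurrences to~$o$ by an edge of weight~$2d$.
The condition at a variable can be met exactly if all its occurrence edges point the same way.
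The condition at a clause can be met exactly if its three occurrence edges do not.
The condition at~$o$ follows from the others.
So a circulating orientation exists if and only if the formula is satisfiable.
The total weight is~$O(m)$.

Draw this graph so that any two edges cross at most once.
If two edges of equal weight cross, replace a short piece of one of them by two parallel edges of half the weight.
Both are forced to continue the direction of the original edge.
Now replace every crossing by a vertex.
Its edges have weights~$\alpha,\alpha,\beta,\beta$ with~$\alpha\ne\beta$, so both edges keep their direction through it, as observed in~\cite{dlp19,jkklms23}.
Each edge is cut into~$O(m)$ pieces, so the total weight is~$O(m^2)$.
Subdivide all edges to make the graph simple, multiply all weights by~$5$, and triangulate with edges of weight~$0$.
The dual~$D$ is a triconnected cubic planar graph of size~$O(m^2)$.
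Orient it as a planar~$st$-graph, so that every face has exactly two switch angles.

\smallskip\noindent\emph{Tendrils.}
Replace each edge~$(u,v)$ of~$D$ that is dual to an edge of weight~$\omega>0$ by the following version of the tendril of~\cite{gt01}.
It has two \emph{rails}~$l_0,\dots,l_{2\omega+1}$ and~$r_0,\dots,r_{2\omega+1}$ with~$l_0=r_0$ and~$l_{2\omega+1}=r_{2\omega+1}$.
Rail edges are directed from even to odd indices.
For~$1\le i\le2\omega$ there is a rung~$(r_i,l_i)$ if~$i$ is odd and a rung~$(l_i,r_i)$ if~$i$ is even.
Finally add the edges~$(u,l_0)$ and~$(l_{2\omega+1},v)$.

The resulting digraph~$G$ is acyclic and biconnected, has maximum degree~$3$, and has~$O(m^2)$ vertices.
Its sources and sinks are~$s$,~$t$ and the vertices~$l_1,\dots,l_{2\omega}$ of the tendrils.
Rails and rungs become triconnected when~$l_0$ is joined to~$l_{2\omega+1}$.
So, up to reflection, a planar rotation system of~$G$ only chooses for each tendril which of the two adjacent faces of~$D$ lies along its~$l$-rail.
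Direct the dual edge towards that face, and let~$N(f)$ be the incoming minus the outgoing weight at a face~$f$ of~$D$.
Each rail has~$2\omega$ switch angles in the adjacent face of~$D$.
Each face between the rails has two switch angles.

Suppose that all large angles of the vertices~$l_i$ lie in faces of~$D$, and count the angles at~$s$ and~$t$ as small.
Then~$S(f)-L(f)=2-2N(f)$ for every face~$f$ of~$D$.
If~$N$ vanishes, place the large angles of~$s$ and~$t$ in a common face.
By Lemma~\ref{lem:angles},~$G$ is then upward planar.

Conversely, consider an upward embedding of~$G$.
By Lemma~\ref{lem:angles}, a face between two rails has no large angle unless it is the outer face, and then it has two.
So~$S(f)-L(f)$ differs from~$2-2N(f)$ by at most~$4$: two large angles may be missing, and those of~$s$ and~$t$ may be added.
Since~$S(f)-L(f)=\pm2$, we get~$|N(f)|\le4$.
All weights are multiples of~$5$, so~$N(f)=0$ and the orientation is circulating.

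A~$2^{o(\sqrt n)}$-time test would thus solve 3-SAT in~$2^{o(m)}$ time.
The second claim follows from~$k\le n$.
\qed
\end{proof}

\end{document}
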